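\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand\zz{\mathbb Z}
\newcommand\rr{\mathbb R}
\newcommand\cc{\mathbb C}
\newcommand\pp{\mathbb P}
\newcommand\oo{\mathcal O}
\newcommand\ii{\mathcal I}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\PSH}{\operatorname{PSH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman spaces of Hartogs domains]{The dimension of the Bergman space of Hartogs domains over one and two dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hartogs domain $\{(z,w)\in G\times\cc^N:\|w\|<e^{-\phi(z)}\}$. We show that its Bergman space has dimension $0$ or $\infty$ for every domain $G\subset\cc$ and every subharmonic $\phi$, and we determine when each value occurs. The same dichotomy is proved for $G=\cc^2$ and every plurisubharmonic $\phi$ of logarithmic growth, and for all pseudoconvex balanced domains in $\cc^3$.
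\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega\subset\cc^n$ we write $L^2_h(\Omega)=\oo(\Omega)\cap L^2(\Omega)$ for its Bergman space.

This paper concerns the question: \textit{for which pseudoconvex domains must the Bergman space be trivial or infinite dimensional?}

J.~Wiegerinck \cite{Wie} proved this dichotomy for plane domains and showed that it fails for some non-pseudoconvex domains in $\cc^2$. Recently Y.~Yuan \cite{Yua} found pseudoconvex counterexamples in every dimension $n\ge2$. The one in $\cc^2$ is biholomorphic to a bundle of annuli over a punctured torus.

We study domains whose fibers are polydiscs,
\[
D_\phi(G)=\{(z,w)\in G\times\cc^N:\ \|w\|<e^{-\phi(z)}\},
\]
where $G\subset\cc^M$ is a domain, $\phi\in\PSH(G)$, $\phi\not\equiv-\infty$, and $\|w\|=\max|w_i|$. P.~Jucha \cite{Juc} expected the dichotomy to hold for pseudoconvex domains of this form. He proved it for $G=\cc$ and for $G\subset\cc$ with nonpolar complement, and left open the case of a harmonic $\phi$ on a plane domain with polar complement. P.~Pflug and W.~Zwonek \cite{PZ} deduced the dichotomy for pseudoconvex balanced domains in $\cc^2$ and asked whether it persists in higher dimension. Sufficient conditions for infinite dimension are given in \cite{GHH}, \cite{Bou} and \cite{BZ}. The dimension of weighted spaces in one variable is studied in \cite{BLY} and \cite{GGV}, and $L^p$--versions of the result of \cite{PZ} in \cite{BN}.

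There are two main results. Theorem~\ref{thm:one} settles the case $M=1$: the dichotomy holds for all $G$ and $\phi$, and the pairs with trivial Bergman space are listed. Theorem~\ref{thm:two} gives the dichotomy for $D_\phi(\cc^2)$ whenever $\phi$ has logarithmic growth, with no assumption on its singularities. It also answers the question of Pflug and Zwonek in $\cc^3$. The problem for arbitrary bases of dimension $M\ge2$ is not solved here (cf.~Remark~\ref{rem:open}).

Put $A^2(G,\psi)=\{f\in\oo(G):\int_G|f|^2e^{-2\psi}\,d\lambda<\infty\}$, where $\lambda$ is the Lebesgue measure. The Hartogs expansion reduces the problem to these spaces.

\begin{lemma}[cf.~{\cite[Lemma 1.1]{Juc}}]\label{lem:hartogs}
The space $L^2_h(D_\phi(G))$ is the orthogonal sum of the subspaces $A^2(G,(N+|n|)\phi)\,w^n$, $n\in\zz_+^N$.
\end{lemma}

In one variable we show by duality that if $A^2(G,\phi)$ is finite dimensional, then $\phi-\log|g|$ extends subharmonically to $\cc$ for some meromorphic $g$. After that, Jucha's theorem applies. In two variables we estimate $\dim A^2(\cc^2,k\phi)$ by the Riemann--Roch theorem on blow-ups of $\pp^2$. The main difficulty is that $\phi$ may have poles along infinitely many singular curves. It is overcome by a bound for the colength of multiplier ideals (Proposition~\ref{prop:col}) and by averaging over $k$.

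\section{Singularities of plurisubharmonic functions}

Let $[x]$ and $\{x\}$ be the integer and fractional parts of $x\in\rr$. Put $x^+=\max(x,0)$ and
\[
\beta(x)=\{x\}(1-\{x\}).
\]
For $x,y\in[0,1)$ the number $\beta(x)+\beta(y)-\beta(x+y)$ equals $2xy$ or $2(1-x)(1-y)$. Hence
\begin{equation}\label{eq:beta}
\beta(x)+\beta(y)-\beta(x+y)\ge2\beta(x)\beta(y)\ge0,\qquad x,y\in\rr.
\end{equation}

A \emph{current} will be a closed positive $(1,1)$--current on a complex surface. Locally $T=dd^c\psi$, normalized so that $dd^c\log|f|$ is the divisor of $f$. We denote by $\nu(T,p)$ the Lelong number, and by $\ii(T)$ the coherent sheaf of holomorphic germs $f$ such that $|f|^2e^{-2\psi}$ is integrable. We need the following facts (see \cite{Dem2}).

\begin{enumerate}
\item (Siu) The sets $\{\nu(T,\cdot)\ge c\}$, $c>0$, are analytic. One has $T=\sum_j\alpha_jC_j+R$, where the $C_j$ are at most countably many distinct irreducible curves and $R$ is \emph{diffuse}, i.e.\ its generic Lelong number along every curve is $0$.
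\item (Skoda) $\ii(T)_p=\oo_p$ if $\nu(T,p)<1$. By the H\"older inequality it follows that, for $\eta>0$,
\begin{equation}\label{eq:holder}
\ii((1+\eta)T)_p\subset\ii(T+S)_p\quad\text{if }\nu(S,p)<\eta/(1+\eta).
\end{equation}
\item (Strong openness, \cite{FJ}, \cite{GZ}) On a compact surface $\ii(T)=\ii((1+\epsilon)T)$ for small $\epsilon>0$.
\item If $\pi$ is the blow-up of $p$ with exceptional curve $E$, then $\pi^*T=T'+\nu(T,p)E$. The \emph{strict transform} $T'$ has no mass on $E$, and $\nu(T',\cdot)\le\nu(T,p)$ on $E$.
\item (\cite{Dem1}) The class of a diffuse current on a projective surface is nef.
\end{enumerate}

For a point $p$, ordinary or infinitely near, let $m_p(T)$ be the Lelong number at $p$ of the strict transform of $T$. For a curve this is the usual multiplicity. Intersection numbers of currents are those of their classes. If $R$ is diffuse and $C$ is an irreducible curve on a projective surface, then (5), applied on all blow-ups, gives
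\begin{equation}\label{eq:qr}
q(R):=R^2-\sum_pm_p(R)^2\ge0,\qquad r(R,C):=R\cdot C-\sum_pm_p(R)m_p(C)\ge0.
\end{equation}
The sums run over all ordinary and infinitely near points. Both numbers are unchanged when we pass to strict transforms.

For a reduced germ of a curve let $\kappa_p(C)$ be the order of the discriminant of a transversal projection. It equals $\mu_p(C)+m_p(C)-1$, where $\mu_p$ is the Milnor number (see \cite{Wal}). For an irreducible curve $C$ of geometric genus $g$ on a projective surface with canonical class $K$, put
\[
b(C)=2-2g+\rho(C),
\]
where $\rho(C)$ is the number of zeros, with multiplicities, of the differential of the normalization map. Milnor's formula and the genus formula give
\begin{equation}\label{eq:genus}
\sum_{p\in C}\kappa_p(C)=C^2+K\cdot C+b(C).
\end{equation}

\begin{proposition}\label{prop:col}
Let $B=\sum_j\delta_jC_j$ be a finite sum of reduced germs of curves at $p$ without common components, with $0\le\delta_j<1$. Then
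\[
2\dim\oo_p/\ii(B)_p\le e_p(B):=\sum_{i\ne j}\delta_i\delta_j(C_i\cdot C_j)_p+\sum_j\delta_j^2\kappa_p(C_j),
\]
the first sum being over ordered pairs. If $C_1$ is smooth, one may subtract $2\beta(\delta_1)\sum_{j\ne1}\beta(\delta_j)(C_1\cdot C_j)_p$ from the right hand side.
\end{proposition}

\begin{proof}
Choose coordinates $(x,y)$ at $p$ such that no branch is tangent to $\{x=0\}$. Substitute $x=s^n$ with $n$ sufficiently divisible. The Weierstrass polynomial of $\bigcup C_j$ then splits as $\prod_{a=1}^m(y-y_a(s))$. Let $w(a)=\delta_j$ if the root $y_a$ belongs to $C_j$, and let $o_{ab}=\frac1n\operatorname{ord}_s(y_a-y_b)$, $o_{aa}=\infty$. For each $t>0$ the sets $Q_a(t)=\{b:o_{ab}>t\}$ form a partition $\mathcal Q(t)$ of $\{1,\dots,m\}$.

For $z:\{1,\dots,m\}\to\zz_+$ write $z(Q)=\sum_{a\in Q}z(a)$, and similarly $w(Q)$. Define
\begin{align*}
\Phi(z)&=\int_0^\infty\sum_{Q\in\mathcal Q(t)}\ \sum_{l\ge1}\big(w(Q)-z(Q)-l\big)^+dt,\\
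F_{z,a}(t)&=\int_0^t\big(w(Q_a(\tau))-z(Q_a(\tau))-1\big)\,d\tau,\qquad \Lambda(z)=\max_{a,\ t\ge0}F_{z,a}(t).
\end{align*}
For large $t$ the partition consists of singletons. So $\Phi(z)$ is finite, and $F_{z,a}$ is eventually linear with negative slope.

Put $z_0=0$. Obtain $z_{i+1}$ from $z_i$ by adding $1$ at an index $a$ for which $\Lambda(z_i)$ is attained. Then
\[
\Phi(z_i)-\Phi(z_{i+1})=\int_0^\infty\big(w(Q_a(t))-z_i(Q_a(t))-1\big)^+dt\ge\Lambda(z_i),
\]
so $\sum_{i<m}\Lambda(z_i)\le\Phi(0)$.

The polynomial $P_i=\prod_a(y-y_a(s))^{z_i(a)}$ is monic of degree $i$ in $y$. For small $s\ne0$ put
\[
\|f\|_s^2=\int_{|y|<1}|f(s,y)|^2\prod_a|y-y_a(s)|^{-2w(a)}\,d\lambda(y).
\]
If $y_a$ is the root nearest to $y$ and $|y-y_a|=|x|^t$, $t>0$, then $|y-y_b|$ is comparable to $|x|^{\min(t,o_{ab})}$. Polar coordinates around the roots therefore give
\[
\|P_i\|_s^2\lesssim1+\log\frac1{|x|}\sum_a\int_0^\infty|x|^{-2F_{z_i,a}(t)}dt\lesssim|x|^{-2\Lambda(z_i)}\log\frac1{|x|}.
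\]

Let $W$ be the $\cc\{s\}$--span of the $s^{[n\Lambda(z_i)]+1}P_i$, $0\le i<m$. Its codimension in the space $\cc\{s\}[y]_{<m}$ of polynomials of degree less than $m$ is at most $n\Phi(0)+m$. For $f\in W$ the norm $\|f\|_s$ is bounded as $s\to0$. Write $f=\sum_{l=0}^{n-1}s^lf_l(x,y)$. The weight is invariant under $s\mapsto e^{2\pi i/n}s$, so $\|f_l\|_s\lesssim|x|^{-l/n}$, and hence $f_l\in\ii(B)_p$.

The Weierstrass polynomial belongs to $\ii(B)_p$. By division, $\ii(B)_p\cap\cc\{x\}[y]_{<m}$ has codimension $\ell=\dim\oo_p/\ii(B)_p$ in $\cc\{x\}[y]_{<m}$. Thus $n\ell\le n\Phi(0)+m$. Letting $n\to\infty$ we get $\ell\le\Phi(0)$.

Since $2\sum_{l\ge1}(\sigma-l)^+=\sigma^2-\sigma+\beta(\sigma)$ for $\sigma\ge0$, we have
\[
2\Phi(0)=\sum_{a\ne b}w(a)w(b)o_{ab}-\int_0^\infty\sum_{Q\in\mathcal Q(t)}\Big(\sum_{a\in Q}\beta(w(a))-\beta(w(Q))\Big)dt.
\]
The first sum is $e_p(B)$, and each bracket is nonnegative by \eqref{eq:beta}. If $C_1$ is smooth, it has a single root, say $y_1$. By \eqref{eq:beta} and $2\beta\le1$, the bracket of $Q_1(t)$ is at least $2\beta(\delta_1)\sum_{b\in Q_1(t),\,b\ne1}\beta(w(b))$. Integration in $t$ gives the last assertion.
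\end{proof}

\section{$L^2$--tools}

\subsection{Duality in the plane}

The argument below is a weighted variant of the classical duality between Bergman spaces and Dirichlet integrals. For the facts on polar sets see \cite{Car}.

\begin{lemma}\label{lem:energy}
Let $G\subset\cc$ be a domain, $\phi\in\SH(G)$ and $u\in C_0^\infty(G)$. Then $v=|u|e^\phi$ belongs to $W^{1,2}(\cc)$, and $\int|\nabla v|^2d\lambda\le4\int|u_{\bar z}|^2e^{2\phi}d\lambda$.
\end{lemma}

\begin{proof}
By regularization near the support of $u$ we may assume that $\phi$ is smooth. Put $Du=u_z+2\phi_zu$. Integration by parts gives
\[
\int|Du|^2e^{2\phi}d\lambda=\int\big(|u_{\bar z}|^2-2\phi_{z\bar z}|u|^2\big)e^{2\phi}d\lambda\le\int|u_{\bar z}|^2e^{2\phi}d\lambda.
\]
Differentiating $v^2$ we get $|\nabla v|\le(|Du|+|u_{\bar z}|)e^\phi$ a.e., and the estimate follows.
\end{proof}

\begin{proposition}\label{prop:ext}
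Let $G\subset\cc$ be a domain with polar complement, and let $\phi\in\SH(G)$, $\phi\not\equiv-\infty$. If $\dim A^2(G,\phi)<\infty$, then $\phi=\log|g|+\psi$, where $g\not\equiv0$ is meromorphic on $G$ and $\psi\in\SH(\cc)$.
\end{proposition}

\begin{proof}
The set $\{\nu(\phi,\cdot)\ge1\}$ is discrete in $G$. Subtracting $\log|g_0|$, where $g_0\in\oo(G)$ has zeros of orders $[\nu(\phi,a)]$, we may assume that all Lelong numbers of $\phi$ are less than $1$. Then $e^{-\phi}\in L^2_{loc}(G)$.

Let $d=\dim A^2(G,\phi)$. Take distinct points $a_0,\dots,a_d$ in a disc $\Delta\Subset G$, and numbers $c_i$, not all zero, such that $\sum c_if(a_i)=0$ for all $f\in A^2(G,\phi)$. Let $\chi\in C_0^\infty(\Delta)$ be the convolution of $\sum c_i\delta_{a_i}$ with a radial mollifier. Then $\int f\chi\,d\lambda=0$ for all such $f$.

The spaces $L^2(G,e^{2\phi})$ and $L^2(G,e^{-2\phi})$ are dual to each other. By Weyl's lemma, the annihilator of $\{u_{\bar z}:u\in C_0^\infty(G)\}$ is $A^2(G,\phi)$. So there are $u_n\in C_0^\infty(G)$ with $(u_n)_{\bar z}\to\chi$ in $L^2(G,e^{2\phi})$. Divide $u_n$ by $\max(1,\|u_ne^\phi\|_{L^2(\Delta)})$, pass to a subsequence, and put $v_n=|u_n|e^\phi$. Now
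\[
(u_n)_{\bar z}\to t\chi\ \text{ for some }t\in[0,1],\qquad\|v_n\|_{L^2(\Delta)}\le1,
\]
with equality for large $n$ if $t=0$.

By Lemma~\ref{lem:energy} and the Poincar\'e inequality, $(v_n)$ is bounded in $W^{1,2}(\pp^1)$. We may assume that it converges in $L^2$ and a.e.\ to some $v\in W^{1,2}(\pp^1)$. Since $e^{-\phi}\in L^2_{loc}(G)$, the sequence $(u_n)$ is bounded in $L^1_{loc}(G)$ and $(u_n)_{\bar z}$ converges there. Locally $u_n$ is the sum of a Cauchy transform, convergent in $L^1_{loc}$, and a holomorphic function. By Montel's theorem a subsequence converges in $L^1_{loc}(G)$ to a function $u$ with $u_{\bar z}=t\chi$ and $|u|e^\phi=v$ a.e.

The function
\[
\widetilde u=\Big(u-t\chi*\frac1{\pi z}\Big)+\frac t\pi\sum_i\frac{c_i}{z-a_i}
\]
is meromorphic on $G$ and equals $u$ outside $\overline\Delta$. It is not identically zero. Indeed, it has a pole if $t>0$, while for $t=0$ we have $\widetilde u=u$ and $\|v\|_{L^2(\Delta)}=1$.

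Thus $v=|\widetilde u|e^\phi$ is subharmonic on $G\setminus\overline\Delta$. The compact set $P=\pp^1\setminus G$ is polar, so there are smooth functions $0\le\eta_m\le1$ which vanish near $P$ and tend to $1$ in $W^{1,2}(\pp^1)$. For a test function $\xi\ge0$ on $\pp^1\setminus\overline\Delta$ we obtain
\[
\int\nabla v\cdot\nabla\xi\,d\lambda=\lim_m\int\nabla v\cdot\nabla(\xi\eta_m)\,d\lambda\le0.
\]
Hence $v$ extends subharmonically across $P$, and in particular it is bounded above near $P$. Consequently the subharmonic function $\psi=\phi+\log|\widetilde u\prod_i(z-a_i)|$ on $G$ is locally bounded above near $\cc\setminus G$. It therefore extends to $\cc$.
\end{proof}

\subsection{Riemann--Roch theorem}

From now on a \emph{surface} is obtained from $\pp^2$ by finitely many blow-ups of points. Its Picard group is the lattice $H^2(\cdot,\zz)$. We often keep the same letter for a curve and its strict transforms. ``Almost all'' means all but finitely many.

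Let $d(\cdot)$ denote intersection with the pull-back of a line. On a fixed surface almost all irreducible curves have $d(C)>0$. For these, $|Z\cdot C|\le\mathrm{const}(Z)\,d(C)$ for every class $Z$. Also $b(C)\le2d(C)$, by the Hurwitz formula for a generic projection of $\pp^2$. In a Siu decomposition $\sum\alpha_jd(C_j)<\infty$.

Call a current $T=\sum\alpha_jC_j+R$ on a surface $Y$ \emph{integral} if its class is that of a line bundle $L$. In that case put
\[
V(T)=H^0\big(Y,\oo(K_Y+L)\otimes\ii(T)\big),\qquad\{T\}=\sum\{\alpha_j\}C_j+R.
\]
Thus $V(T)$ is the space of square integrable holomorphic $L$--valued $2$--forms. It does not change when we pull $T$ back to a blow-up, or remove an integral divisor from $T$. So for any composition $\pi$ of blow-ups,
\begin{equation}\label{eq:inv}
V(kT)\simeq V(k\{\pi^*T\})\simeq V(\{k\pi^*T\}),\qquad k\ge1.
\end{equation}

\begin{proposition}\label{prop:RR}
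Let $U=\sum_j\delta_jC_j+R$ be an integral current on $Y$, with $R$ diffuse and $0\le\delta_j<1$. Let $I$ be a finite, possibly empty, set of indices such that the curves $C_i$, $i\in I$, are smooth and pairwise disjoint. Then
\begin{align*}
2\dim V(U)\ge{}&q(R)+K_Y\cdot R+2\sum_j\delta_jr(R,C_j)\\
&+\sum_j\big(\beta(\delta_j)K_Y\cdot C_j-\delta_j^2b(C_j)^+\big)+2\sum_{i\in I,\ j\notin I}\beta(\delta_i)\beta(\delta_j)\,C_i\cdot C_j.
\end{align*}
\end{proposition}

\begin{proof}
The set $\{\nu(U,\cdot)\ge1\}$ is finite, so $\ii(U)$ has finite colength $\ell$. Let $L$ be the line bundle of $U$. Since $\chi(\oo_Y)=1$ and $h^2(K_Y+L)=h^0(-L)\le1$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
2\dim V(U)\ge U^2+K_Y\cdot U-2\ell.
\end{equation}
We bound $\ell$ by comparing $U$ with finite sums of germs of curves.

Fix $\eta>0$ with $(1+\eta)\sup\delta_j<1$ and put $\epsilon=\eta/(2+2\eta)$. By \eqref{eq:qr} only finitely many points satisfy $m_p(R)\ge\epsilon$. Let $\pi:Y'\to Y$ blow them up, and write $\pi^*R=R'+Z$ with $Z$ exceptional. Primes denote strict transforms. Then $\nu(R',\cdot)<\epsilon$ and
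\[
-Z^2\le R^2-q(R),\qquad Z\cdot C_j'\le R\cdot C_j-r(R,C_j).
\]
Take $J\ge\max I$ so large that the Lelong numbers of $\pi^*\sum_{j>J}\delta_jC_j$ are less than $\epsilon$. Put $B=\sum_{j\le J}\delta_jC_j$.

On each exceptional curve $E$ of $\pi$ choose $n$ general points. Through each of them take a germ of a curve transversal to $E$, with the weight $R'\cdot E/n\ge0$. Let $\Gamma'$ be the weighted sum of these germs, and let $\Gamma$ be its image. We regard $\Gamma$ as a germ at each point of $Y$, equal to zero away from the centers of $\pi$. The divisor $\Gamma'+Z$ has zero intersection with all exceptional curves, so $\pi^*\Gamma=\Gamma'+Z$. Changing variables and using \eqref{eq:holder} on $Y'$, we obtain
\[
\ii\big((1+\eta)(B+\Gamma)\big)_p\subset\ii(U)_p,\qquad p\in Y.
\]

The intersection number of two germs of $\Gamma$, and the number $\kappa_p$ of one germ, depend only on the corresponding curves $E$. Hence $\sum_pe_p(\Gamma)=-Z^2+O(1/n)$. Also $\sum_p(\Gamma\cdot C_j)_p=Z\cdot C_j'$ for $j\le J$. With \eqref{eq:genus} this gives
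\[
\sum_{p\in Y}e_p(B+\Gamma)=B^2+\sum_{j\le J}\delta_j^2\big(K_Y\cdot C_j+b(C_j)\big)+2\sum_{j\le J}\delta_jZ\cdot C_j'-Z^2+O(1/n).
\]
Apply Proposition~\ref{prop:col} to $(1+\eta)(B+\Gamma)$ at every point, using its second assertion along the curves $C_i$, $i\in I$. Let $n\to\infty$, then $J\to\infty$, and then $\eta\to0$. We get
\begin{align*}
2\ell\le{}&U^2-q(R)-2\sum_j\delta_jr(R,C_j)+\sum_j\delta_j^2\big(K_Y\cdot C_j+b(C_j)^+\big)\\
&-2\sum_{i\in I,\ j\notin I}\beta(\delta_i)\beta(\delta_j)\,C_i\cdot C_j.
\end{align*}
Inserting this in \eqref{eq:RR} proves the proposition.
\end{proof}

\section{Hartogs domains with one dimensional bases}

\begin{theorem}\label{thm:one}
Let $G\subset\cc$ be a domain, $\phi\in\SH(G)$, $\phi\not\equiv-\infty$, and $N\ge1$. Suppose that $\cc\setminus G$ is polar and that, outside a discrete subset of $G$,
\begin{equation}\label{eq:triv}
\phi=\log|g|+\alpha\log|\theta|,
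\end{equation}
where $g$ is meromorphic on $G$, $\alpha\in\rr$, and $\theta$ is a M\"obius transformation. Then $L^2_h(D_\phi(G))=\{0\}$. In all other cases $\dim L^2_h(D_\phi(G))=\infty$.
\end{theorem}

The proof uses the two cases which are already known.

\begin{theorem}[{\cite[Corollary 3.5, Theorem 4.1]{Juc}}]\label{thm:juc}
If $\cc\setminus G$ is nonpolar, then $\dim L^2_h(D_\phi(G))=\infty$.

Let $\psi\in\SH(\cc)$, $\psi\not\equiv-\infty$. Suppose that $\frac1{2\pi}\Delta\psi$ is purely atomic, and has either at most one atom of non-integral mass, or exactly two, whose masses add up to an integer. Then $L^2_h(D_\psi(\cc))=\{0\}$. For all other $\psi$ this space is infinite dimensional.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $\cc\setminus G$ is polar. Closed polar sets are removable for locally square integrable holomorphic functions, and our weights are locally bounded below. Therefore
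\begin{equation}\label{eq:gauge}
A^2(G,k\phi)=g^kA^2(\cc,k\psi),\quad k\ge1,\qquad\text{if }\phi=\log|g|+\psi,\ \psi\in\SH(\cc).
\end{equation}

Integer multiples of $\log|z-a|$ can be absorbed in $\log|g|$. So \eqref{eq:triv} holds if and only if $\phi=\log|g|+\psi$, where $\psi$ is one of the functions
\begin{equation}\label{eq:list}
0,\qquad\alpha\log|z-a|,\qquad\alpha\log|z-a|+(1-\alpha)\log|z-a'|\qquad(0<\alpha<1).
\end{equation}
In that case the Bergman space is trivial by \eqref{eq:gauge}, Lemma~\ref{lem:hartogs} and Theorem~\ref{thm:juc}.

Conversely, let $\dim L^2_h(D_\phi(G))<\infty$. Proposition~\ref{prop:ext} gives $k\phi=\log|g_k|+\psi_k$ with $\psi_k\in\SH(\cc)$ for $k=N,N+1$. By \eqref{eq:gauge} we have $\sum_{m\ge1}\dim A^2(\cc,m\psi_k)<\infty$. Theorem~\ref{thm:juc}, with one dimensional fibers, shows that $\psi_k$ is the logarithm of the modulus of an entire function plus at most two terms $\alpha\log|z-a|$. Subtracting the two identities, we get $\phi=\log|g|+\psi$, where $\psi$ is a finite sum $\sum\alpha_j\log|z-a_j|$ with distinct $a_j$ and $0<\alpha_j<1$. By \eqref{eq:gauge} the space $L^2_h(D_\psi(\cc))$ is finite dimensional. By Theorem~\ref{thm:juc}, $\psi$ is on the list \eqref{eq:list}.
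\end{proof}

\section{Hartogs domains with two dimensional bases}

\begin{theorem}\label{thm:two}
The space $L^2_h(D)$ is trivial or infinite dimensional in each of the following cases:
\begin{enumerate}
\item $D=D_\phi(\cc^2)$, where $N\ge1$, $\phi\in\PSH(\cc^2)$ and $\phi(z)\le\gamma\log^+|z|+C$ for some constants $\gamma,C$;
\item $D$ is a pseudoconvex balanced domain in $\cc^3$.
\end{enumerate}
\end{theorem}

Both parts come from the following statement.

\begin{theorem}\label{thm:cur}
Let $T$ be an integral current on a surface. If $V(T)\ne\{0\}$, then $V(kT)\ne\{0\}$ for infinitely many integers $k\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) We may take $\gamma$ to be a positive integer. Then $\phi$ defines a singular metric on $\oo_{\pp^2}(\gamma)$ with positive curvature current $T$. The map $f\mapsto f\,dz_1\wedge dz_2$ identifies $A^2(\cc^2,k\phi)$ with $V(kT)$, because square integrable forms extend across the line at infinity. If $L^2_h(D)\ne\{0\}$, then $V(k_0T)\ne\{0\}$ for some $k_0\ge N$. Apply Theorem~\ref{thm:cur} to $k_0T$ and use Lemma~\ref{lem:hartogs}.

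(2) Let $h$ be the Minkowski functional of $D$. We may assume $h\not\equiv0$. Then $\phi(z)=\log h(z,1)$ is as in (1) with $\gamma=1$. The space $L^2_h(D)$ is the orthogonal sum of its subspaces of homogeneous polynomials. For such a polynomial $P$ of degree $k-3$,
\[
\int_D|P|^2d\lambda=\frac\pi k\int_{\cc^2}|P(z,1)|^2e^{-2k\phi}d\lambda.
\]
Since $K_{\pp^2}=\oo(-3)$, these subspaces are exactly the $V(kT)$, $k\ge3$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cur}]
It suffices to find one $k\ge2$ with $V(kT)\ne\{0\}$, since the argument can then be repeated for $kT$. Suppose there is none. By \eqref{eq:inv} we may assume that $T=\sum\alpha_jC_j+R$ is as in Lemma~\ref{lem:model} below, on a surface $X$. Proposition~\ref{prop:diffuse} gives
\begin{equation}\label{eq:deg}
\nu(R,\cdot)\equiv0,\qquad R^2=K_X\cdot R=R\cdot C_j=0\quad\text{for all }j.
\end{equation}
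By Proposition~\ref{prop:rec}, we reach a contradiction once we know that
\begin{equation}\label{eq:pencil}
\text{some nonconstant rational function is constant on almost all }C_j.
\end{equation}
This is trivial if there are finitely many curves. Let there be infinitely many. If $R=0$, then \eqref{eq:pencil} follows from Proposition~\ref{prop:many}.

If $R\ne0$, we use the fact that the classes of the $C_j$ are linearly dependent over $\zz$. So there is a nonconstant rational function $f$ with divisor supported on $\bigcup C_j$. Its polar divisor $F$ satisfies $F^2\ge0$ and $R\cdot F=0$. By the Hodge index theorem the classes of $F$ and $R$ are proportional. Hence $F^2=F\cdot C_j=0$, and $f$ is constant on every $C_j$.
\end{proof}

The next lemma adapts to currents the construction of a terminal model of a pair in birational geometry.

\begin{lemma}\label{lem:model}
Let $V(T)\ne\{0\}$. After replacing $T$ by $\{\pi^*T\}$ for a suitable composition $\pi$ of blow-ups, we have $T=\sum\alpha_jC_j+R$, $0<\alpha_j<1$, on a surface $X$, with the following property. Deleting finitely many terms $\alpha_jC_j$ from $T$ leaves a current $T^+$ such that
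\begin{enumerate}
\item the class of $K_X+T^+$ is that of an effective $\rr$--divisor;
\item $\nu(T^+,\cdot)\le\nu_0$ on $X$ for some $\nu_0\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ live on $Y$, and let $Z$ be the zero divisor of a nonzero element of $V(T)$. For $\pi:X\to Y$ consider
\[
S=\pi^*T-\pi^*Z-K_{X/Y}.
\]
The class of $K_X+S$ is zero. Denote by $a_E$, $z_E$, $k_E$ the coefficients of $\pi^*T$, $\pi^*Z$, $K_{X/Y}$ along a curve $E$. Strong openness gives an $\epsilon>0$, independent of $\pi$ and $E$, with $(1+\epsilon)a_E<z_E+k_E+1$. So the coefficient $c_E=a_E-z_E-k_E$ of $S$ is less than $1-\epsilon a_E$. Consequently
\begin{equation}\label{eq:cE}
c_E>0\quad\text{implies}\quad c_E=\{a_E\}\ \text{ and }\ k_E<a_E<1/\epsilon.
\end{equation}
Only finitely many $c_E$ are negative. Deleting these terms from $S$ gives a current $T^+$ of the required form, and it satisfies (1).

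The set $\{\nu(T^+,\cdot)\ge1\}$ is finite. Blow it up, form the new $T^+$, and repeat. If this does not stop, K\"onig's lemma gives an infinite sequence of centers $p_1,p_2,\dots$, with $p_{n+1}$ on the exceptional curve $E_n$ of $p_n$. Since $k_{E_n}\ge n$, \eqref{eq:cE} shows that $E_n$ does not occur in $T^+$ for large $n$. Thus, if $T_0$ is the current $T^+$ at a sufficiently late stage, then $m_{p_n}(T_0)\ge1$ for all large $n$.

On the other hand, the contribution of the diffuse part to $m_{p_n}(T_0)$ tends to $0$ by \eqref{eq:qr}. The multiplicities $m_{p_n}(C)$ decrease to $0$ for all irreducible curves $C$ with at most one exception, for which they decrease to $1$. All coefficients of $T_0$ are less than $1$, so $\lim m_{p_n}(T_0)<1$ by dominated convergence. This is a contradiction. Hence the process stops, and (2) follows from the upper semicontinuity of Lelong numbers.
\end{proof}

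In the next three propositions $V(T)\ne\{0\}$, and $X$, $T$, $T^+$, $\nu_0$ are as in Lemma~\ref{lem:model}. We write $d_j=d(C_j)$.

\begin{proposition}\label{prop:diffuse}
If $V(kT)=\{0\}$ for all $k\ge2$, then \eqref{eq:deg} holds.
\end{proposition}

\begin{proof}
Put $r_j=r(R,C_j)$. Fix a composition of blow-ups $\pi:Y\to X$, and let $R'$ be the strict transform of $R$. Apply Proposition~\ref{prop:RR} to $\{k\pi^*T\}$ with $I=\emptyset$. Since $\sum_j\min(1,k\alpha_j)d_j=o(k)$, we get
\[
0\ge k^2q(R)+kK_Y\cdot R'+2k\sum_j\{k\alpha_j\}r_j-o(k).
\]
Hence $q(R)=0$. By Dirichlet's approximation theorem there is a sequence $k\to\infty$ along which $\{k\alpha_j\}\to\alpha_j$ for every $j$. It yields $K_Y\cdot R'+2\sum\alpha_jr_j\le0$. Now $K_Y\cdot R'=K_X\cdot R+\sum m_p(R)$, with the sum over the centers of $\pi$. As $\pi$ is arbitrary,
\[
K_X\cdot R+\sum_pm_p(R)+2\sum_j\alpha_jr_j\le0.
\]
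On the other hand, $R$ is nef and $m_p(T^+)\le\nu_0$ for all $p$. So \eqref{eq:qr} gives
\[
0\le(K_X+T^+)\cdot R\le K_X\cdot R+\nu_0\sum_pm_p(R)+\sum_j\alpha_jr_j.
\]
Comparing the two inequalities, we see that all $m_p(R)$ and $r_j$ vanish and that $K_X\cdot R=0$. Together with $q(R)=0$ this is \eqref{eq:deg}.
\end{proof}

The proof of the next proposition bounds ramification by logarithmic derivatives, as in the Mason--Stothers theorem. An average of fractional parts over the degree is used, for balanced domains in $\cc^2$, in \cite{BN}.

\begin{proposition}\label{prop:many}
If $R=0$ and \eqref{eq:pencil} fails, then the sequence $\dim V(kT)$ is unbounded.
\end{proposition}

\begin{proof}
There are infinitely many curves $C_j$. On any blow-up of $X$ we can find rational functions $f,g$ with $df\wedge dg\not\equiv0$, whose divisors are supported on strict transforms of curves $C_j$ with arbitrarily large indices. Indeed, every infinite family of curves supports a nonzero principal divisor. Choose $f$ first. Then choose $g$ using only curves on which $f$ is nonconstant, so that $f$ and $g$ are algebraically independent.

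\emph{Step 1. A big divisor.}
Such a pair on $X$ shows that the class of $T^+$ is big. Hence so is
\[
K_X+\nu_0^{-1}T^+=(K_X+T^+)+(\nu_0^{-1}-1)T^+.
\]
The big cone is open, so $K_X+B$ is big for some finite partial sum $B$ of $\nu_0^{-1}T^+$. Choose $c,c'>0$ such that $(K_X+B)\cdot C_j\ge cd_j$ and $|K_X\cdot C_j|\le c'd_j$ for almost all $j$.

All multiplicities $m_p(B)$, and in particular all coefficients of $B$, are at most $1$. Therefore, for any blow-up $Y$ of $X$ and any reduced divisor $H$ on $Y$ containing the strict transform of the support of $B$,
\begin{equation}\label{eq:big}
(K_Y+H)\cdot C_j\ge(K_X+B)\cdot C_j\ge cd_j\quad\text{for almost all }j.
\end{equation}

\emph{Step 2. The choice of $Y$ and $H$.}
Put $c''=2+2c'/c$ and fix an integer $n\ge27c''$. Let $Y_0\to X$ be a blow-up on which the strict transform $H_0$ of the support of $B$ is smooth. For $i=1,\dots,n$ choose a pair $f_i,g_i$ as above on $Y_{i-1}$, using none of the curves in $H_0,\dots,H_{i-1}$. Let $H_i$ be the union of the supports of their divisors. Let $Y_i\to Y_{i-1}$ make the strict transform of $H_0+\dots+H_i$ smooth. Denote by $P_i$ the reduced divisor on $Y_i$ consisting of $H_i$ and the exceptional curves of $Y_i\to Y_{i-1}$.

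Put $Y=Y_n$ and $H=H_0+\dots+H_n=\sum_{i\in I}C_i$. For $j\notin I$ define, on $Y$,
\[
\sigma_j=K_Y\cdot C_j,\qquad h_j=H\cdot C_j,\qquad b_j=b(C_j)^+.
\]
Let $e_j=\sigma_j-K_X\cdot C_j$. This is the sum of $m_p(C_j)$ over all centers of $Y\to X$. With $P_i\cdot C_j$ computed on $Y_i$, we have
\begin{equation}\label{eq:sumP}
\sum_{i=1}^nP_i\cdot C_j\le h_j+2e_j.
\end{equation}
Indeed, the exceptional curves contribute at most $e_j$ in total. The curves $H_i$ contribute at most $h_j+e_j$, because a center $p$ of $Y_l\to Y_{l-1}$ satisfies $\sum_{i<l}m_p(H_i)\le1$.

The form $d\log f_i\wedge d\log g_i$ is a nonzero section of $K_{Y_i}+P_i$. Almost all $C_j$ lie neither in its zero divisor nor in $P_i$. For these $K_{Y_i}\cdot C_j\ge-P_i\cdot C_j$. Moreover, one of $d\log f_i$, $d\log g_i$ pulls back to a nonzero section of $K_{\widetilde C_j}+P_i$ on the normalization $\widetilde C_j$. This section vanishes at the zeros of the differential of $\widetilde C_j\to Y_i$, to at least the same orders. Hence $b(C_j)\le P_i\cdot C_j$ on $Y_i$.

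Under further blow-ups $K\cdot C_j$ does not decrease and $b(C_j)$ does not increase. Put $w_j=\sigma_j+h_j$. By \eqref{eq:sumP} and \eqref{eq:big}, for almost all $j$,
\[
\max(-\sigma_j,b_j)\le\frac{h_j+2e_j}n\le\frac{2w_j+2c'd_j}n\le\frac{c''w_j}n\le\frac{w_j}{27}.
\]
Consequently
\begin{equation}\label{eq:gain}
\sigma_j+\tfrac29h_j-2b_j=\tfrac29w_j+\tfrac79\sigma_j-2b_j\ge\tfrac19w_j\ge\tfrac c9d_j\quad\text{for almost all }j.
\end{equation}

\emph{Step 3. Averaging.}
Let $\langle\cdot\rangle_m$ be the mean over $k=1,\dots,m$. For $0<\alpha<1$ the means of $\beta(k\alpha)$ over long intervals of integers converge, uniformly in the starting point. The limit is $1/6$ for irrational $\alpha$, and $(1-s^{-2})/6$ if $\alpha$ has denominator $s$. In both cases it is at least $1/8$.

Choose $l$ such that, for each $i\in I$, the mean of $\beta(k\alpha_i)$ over any $l$ consecutive integers is at least $1/9$. Since $\beta$ is $1$--Lipschitz, for $m$ divisible by $l$ we have
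\[
\langle\beta(k\alpha_i)\beta(k\alpha_j)\rangle_m\ge\tfrac19\langle\beta(k\alpha_j)\rangle_m-l\alpha_j,\qquad i\in I.
\]
On any interval $[0,x]$ the function $2\beta(t)-\{t\}^2$ has integral $\{x\}^2(1-\{x\})\ge0$ and variation at most $5x$. Comparing a Riemann sum with the integral, we get
\[
\langle\{k\alpha_j\}^2\rangle_m\le2\langle\beta(k\alpha_j)\rangle_m+5\alpha_j.
\]

Apply Proposition~\ref{prop:RR} on $Y$ to the fractional part of the pull-back of $kT$, and take means. The terms of the finitely many exceptional curves and of the curves in $H$ are bounded below. The errors above have a bounded sum, because $\sum\alpha_jd_j<\infty$. Thus
\[
2\langle\dim V(kT)\rangle_m\ge\sum_{j\notin I}\langle\beta(k\alpha_j)\rangle_m\big(\sigma_j+\tfrac29h_j-2b_j\big)-C,
\]
with $C$ independent of $m$. By \eqref{eq:gain} and Fatou's lemma the right hand side tends to $\infty$ with $m$.
\end{proof}

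The remaining case is handled by Diophantine approximation, like the case of finitely many atoms in \cite{Juc}.

\begin{proposition}\label{prop:rec}
If \eqref{eq:deg} and \eqref{eq:pencil} hold, then $V(kT)\ne\{0\}$ for some $k\ge2$.
\end{proposition}

\begin{proof}
Further blow-ups and passing to the fractional part preserve \eqref{eq:deg}, \eqref{eq:pencil} and $V(T)\ne\{0\}$. We use them to arrange that every finite subfamily of the $C_j$ has simple normal crossings. For a finite family this is resolution of singularities. For an infinite one, \eqref{eq:pencil} and Stein factorization give, on a blow-up, a morphism to $\pp^1$ such that almost all $C_j$ are smooth fibers. Almost all of these are transversal to the remaining curves, so again only a finite configuration has to be resolved.

Now $\ii(\{kT\})=\oo$ for every $k$. This follows from \eqref{eq:holder}, applied to a long finite partial sum of $\sum\{k\alpha_j\}C_j$ and to the remainder of $\{kT\}$, whose Lelong numbers are arbitrarily small. Let $L$ be the class of $T$. Since $K_X+L$ is effective, it suffices to find $k\ge2$ such that the integral class $Z_k$ of $\{kT\}-T$ is effective.

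\emph{Case 1. There are finitely many curves.}
Choose $n\ge1$ such that $n\alpha_j=n_j+\epsilon_j$, with $n_j\in\zz$ and all $\epsilon_j$ very small. For $k=n+1$ the class $Z_k$ is that of $nR+\sum\epsilon_jC_j$. By \eqref{eq:deg} the integers $Z_k^2$ and $K_X\cdot Z_k$ are small, hence zero. Similarly $d(Z_k)\ge0$. So $d(K_X-Z_k)<0$ and $h^2(Z_k)=0$. The Riemann--Roch theorem gives $h^0(Z_k)\ge1$.

\emph{Case 2. There are infinitely many curves.}
Let $F$ be the class of a fiber. By \eqref{eq:deg} and the Hodge index theorem, the class of $R$ is a nonnegative multiple of $F$. Choose $J$ such that the $C_j$, $j>J$, are fibers and $\sum_{j>J}\alpha_j<1/2$.

Choose $n$, $n_j$, $\epsilon_j$ as in Case~1 for $j\le J$. The integral class $nL-\sum_{j\le J}n_jC_j$ is very close to the rational line $\rr F$, hence lies on it. Multiplying $n$, $n_j$ and $\epsilon_j$ by the divisibility of $F$ in $H^2(X,\zz)$, we may assume that it lies in $\zz F$. For $k=n+1$ we then have $Z_k=aF$ with $a\in\zz$. On the other hand, $Z_k$ is the class of
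\[
nR+\sum_{j\le J}\epsilon_jC_j+\sum_{j>J}\big(\{k\alpha_j\}-\alpha_j\big)F.
\]
Intersecting with an ample class gives $a>-1$, provided the $\epsilon_j$ are small enough. So $a\ge0$, and $Z_k$ is effective.
\end{proof}

The Azukawa indicatrix $I_D(a)$ of a pseudoconvex domain $D$ at $a\in D$ is a pseudoconvex balanced domain. Z.~B\l ocki and W.~Zwonek \cite{BZ} proved that $\dim L^2_h(I_D(a))\le\dim L^2_h(D)$, and deduced the two dimensional case of the following statement. Theorem~\ref{thm:two} gives it in dimension three.

\begin{corollary}
Let $D\subset\cc^3$ be a pseudoconvex domain. If $L^2_h(I_D(a))\ne\{0\}$ for some $a\in D$, then $\dim L^2_h(D)=\infty$.
\end{corollary}

\begin{remark}\label{rem:open}
We have not decided the dichotomy for $D_\phi(\cc^2)$ with $\phi$ of arbitrary growth, for general bases in $\cc^2$, or for bases of higher dimension. In one variable Proposition~\ref{prop:ext} makes any assumption at the boundary unnecessary, and we know no counterpart of it in two variables.

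The proof of Theorem~\ref{thm:cur} is also specific to surfaces. On a rational manifold $X$ of any dimension, the same statement for a smooth semipositive form $T\in c_1(-K_X)$ would say that some positive multiple of $-K_X$ has a nonzero section. A proof of this special case was announced only recently \cite{Ope}.
\end{remark}

\begin{thebibliography}{Gal--Gup--Viv}

\bibitem[Bha--Nan]{BN}
S.~Bhat, A.~K.~Nandi, \emph{Dimensions of $p$-Bergman spaces of pseudoconvex balanced domains}, arXiv:2612.16173.

\bibitem[B\l o--Zwo]{BZ}
Z.~B\l ocki, W.~Zwonek, \emph{Generalizations of the higher dimensional Suita conjecture and its relation with a problem of Wiegerinck}, J.~Geom.\ Anal.\ 30 (2020), 1259--1270.

\bibitem[Bor--Le--You]{BLY}
A.~Borichev, V.~A.~Le, E.~H.~Youssfi, \emph{On the dimension of the Fock type spaces}, arXiv:2102.13063.

\bibitem[Bou]{Bou}
B.~J.~Boudreaux, \emph{On the dimension of the Bergman space of some Hartogs domains with higher dimensional bases}, J.~Geom.\ Anal.\ 31 (2021), 7885--7899.

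\bibitem[Car]{Car}
L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem[Dem~1]{Dem1}
J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J.~Algebraic Geom.\ 1 (1992), 361--409.

\bibitem[Dem~2]{Dem2}
J.-P.~Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem[Fav--Jon]{FJ}
C.~Favre, M.~Jonsson, \emph{Valuations and multiplier ideals}, J.~Amer.\ Math.\ Soc.\ 18 (2005), 655--684.

\bibitem[Gal--Gup--Viv]{GGV}
A.-K.~Gallagher, P.~Gupta, L.~Vivas, \emph{On the dimension of Bergman spaces on $\pp^1$}, arXiv:2110.02324.

\bibitem[Gal--Har--Her]{GHH}
A.-K.~Gallagher, T.~Harz, G.~Herbort, \emph{On the dimension of the Bergman space for some unbounded domains}, J.~Geom.\ Anal.\ 27 (2017), 1435--1444.

\bibitem[Gua--Zho]{GZ}
Q.~Guan, X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann.\ of Math.\ 182 (2015), 605--616.

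\bibitem[Juc]{Juc}
P.~Jucha, \emph{A remark on the dimension of the Bergman space of some Hartogs domains}, J.~Geom.\ Anal.\ 22 (2012), 23--37; numbering as in arXiv:0904.1441.

\bibitem[Ope]{Ope}
OpenAI, \emph{Anticanonical nonvanishing from smooth semipositivity}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pfl--Zwo]{PZ}
P.~Pflug, W.~Zwonek, \emph{$L^2_h$-functions in unbounded balanced domains}, J.~Geom.\ Anal.\ 27 (2017), 2118--2130.

\bibitem[Wal]{Wal}
C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}, Cambridge University Press, 2004.

\bibitem[Wie]{Wie}
J.~Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math.~Z.\ 187 (1984), 559--562.

\bibitem[Yua]{Yua}
Y.~Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

\end{thebibliography}
\end{document}
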